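\documentclass[11pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{On numerical criteria and subvarieties of algebraic dimension zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that criteria of Nakai--Moishezon type can fail only because of subvarieties with no nonconstant meromorphic function. On any compact complex manifold, a real $(1,1)$-class that is big on these subvarieties and has positive degree on all subvarieties is K\"ahler. Neither a K\"ahler metric nor nefness is assumed. We prove corresponding criteria for the equation with differential forms of Fang and Ma and for the supercritical deformed Hermitian Yang--Mills (dHYM) equation. We then answer a question of Fang and Ma: their form of the Collins--Jacob--Yau conjecture holds exactly for phases $\theta\le 5\pi/6$ in dimension $3$, and exactly for $\theta\le\pi/(n-2)$ in dimension $n\ge4$.
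\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the extent to which one intersection number per subvariety decides the solvability of an equation of Monge--Amp\`ere type.

Let $M$ be a connected compact complex manifold of dimension $n$, and let $\alpha\in H^{1,1}_{BC}(M,\R)$. Given closed real $(k,k)$-forms $\Lambda^{[k]}$, put $\Lambda=\sum_{k=1}^n\Lambda^{[k]}$. Fang and Ma \cite{FM} introduced the equation
\begin{equation}\label{eq:FM}
\big((1-\Lambda)\wedge\exp\omega\big)^{[n]}=0,\qquad \omega\in\alpha,
\end{equation}
together with the numerical condition
\begin{equation}\label{eq:num}
\int_V(1-\Lambda)\wedge\exp\alpha>0\quad\text{for every subvariety }V\subsetneq M.
\end{equation}
Here and below, subvarieties are closed and irreducible. Three cases of \eqref{eq:num} have received particular attention.
\begin{enumerate}
\item For $\Lambda=0$, with $V=M$ included, it is the Nakai--Moishezon condition. On projective manifolds it characterizes K\"ahler classes, by Campana--Peternell \cite{CP} and Demailly--P\u aun \cite{DP}. On K\"ahler manifolds it defines a cone of which the K\"ahler cone is only one component \cite{DP}.
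\item For positive $\Lambda$, \eqref{eq:FM} includes the $J$-equation and the inverse $\sigma_k$ equations. After work of Lejmi--Sz\'ekelyhidi \cite{LS}, G.~Chen \cite{Chen}, Song \cite{Song} and Datar--Pingali \cite{DaP}, Fang and Ma proved that \eqref{eq:num} gives a solution when $\Lambda$ is uniformly positive and $\alpha$ is already known to be K\"ahler.
\item For $1-\Lambda=\cos\rho-\cot\theta\sin\rho$ with $\rho$ K\"ahler, \eqref{eq:FM} is the dHYM equation. Collins--Jacob--Yau \cite{CJY} conjectured that \eqref{eq:num} suffices in the supercritical case. This is true on projective manifolds \cite{CLT,Bal} and false in general \cite{Zhang}.
\end{enumerate}
On a general K\"ahler manifold, the known remedy is to impose additional mixed inequalities on every subvariety \cite{DP,Chen,CLT}. Recent criteria for wider classes of Hessian equations are due to Chen--Nie--Xu \cite{CNX} on projective manifolds and to Fu--Li--Zhang--Zhang \cite{FLZZ} on K\"ahler manifolds.

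We identify the subvarieties on which an additional condition is needed. Write $a(V)$ for the algebraic dimension of $V$.

\begin{defn}
A subvariety $V\subset M$, possibly $M$ itself, is \emph{transcendental} if $\dim V>0$ and $a(V)=0$. The class $\alpha$ is \emph{big on $V$} if its pull-back to a resolution of $V$ contains a K\"ahler current.
\end{defn}

Our first two theorems do not assume that $M$ is K\"ahler or that $\alpha$ is nef.

\begin{thm}\label{thm:NM}
Let $M$ be a connected compact complex manifold. A class $\alpha\in H^{1,1}_{BC}(M,\R)$ contains a K\"ahler form if and only if $\int_V\alpha^{\dim V}>0$ for every subvariety $V\subset M$ and $\alpha$ is big on every transcendental subvariety.
\end{thm}

Call a $(k,k)$-form \emph{positive} (\emph{strictly positive}) if its restriction to each complex $k$-plane is nonnegative (positive).

\begin{thm}\label{thm:forms}
Let $M$ be a connected compact complex manifold. Suppose that every $\Lambda^{[k]}$ is closed and positive, that the lowest nonzero one is strictly positive with $k\le n-1$, and that $\int_M(1-\Lambda)\wedge\exp\alpha=0$. Then \eqref{eq:FM} is solved by a K\"ahler form in $\alpha$ if and only if \eqref{eq:num} holds and $\alpha$ is big on every transcendental subvariety.
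\end{thm}

Now let $\rho$ be a K\"ahler form on $M$ and assume that
\begin{equation}\label{eq:phase}
\int_M(\alpha+i\rho)^n\in\R_{>0}\,e^{i\theta},\qquad 0<\theta<\pi .
\end{equation}
The supercritical dHYM equation asks for a smooth $\omega\in\alpha$ whose eigenvalues with respect to $\rho$ satisfy
\begin{equation}\label{eq:dHYM}
\sum_{j=1}^n\arccot\lambda_j=\theta,
\end{equation}
where $\arccot$ takes values in $(0,\pi)$. Put
\[
P_k=P_k(\alpha,\rho)=\operatorname{Re}(\alpha+i\rho)^k-\cot\theta\operatorname{Im}(\alpha+i\rho)^k.
\]
Condition \eqref{eq:num} becomes
\begin{equation}\label{eq:CJY}
\int_VP_{\dim V}>0\quad\text{for every subvariety }V\subsetneq M.
\end{equation}

\begin{thm}\label{thm:dHYM}
Let $(M,\rho)$ be a connected compact K\"ahler manifold, assume \eqref{eq:phase}, and fix any K\"ahler class $\gamma$. Then \eqref{eq:dHYM} has a solution if and only if \eqref{eq:CJY} holds and every transcendental subvariety $V$ satisfies
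\begin{equation}\label{eq:mixed}
\int_VP_k\,\gamma^{\dim V-k}>0,\qquad 0\le k<\dim V.
\end{equation}
\end{thm}

\begin{rem}
If $M$ has no transcendental subvariety, then the Nakai--Moishezon criterion and the Collins--Jacob--Yau conjecture hold on $M$ with no correction. This property passes to the source of a holomorphic map from its target and its fibres. It therefore holds for every tower of fibrations with Moishezon fibres. Examples are the Iwasawa manifold and the complex tori that are successive extensions of elliptic curves.
\end{rem}

\begin{cor}\label{cor:nef}
Let $M$ be a connected compact complex manifold with $a(M)\ge n-2$. A nef class $\alpha$ with $\int_V\alpha^{\dim V}>0$ for all subvarieties $V\subset M$ is K\"ahler.
\end{cor}

A solution of \eqref{eq:dHYM} forces $\alpha-\cot\theta\,[\rho]$ to be a K\"ahler class. We call $(M,\alpha,\rho)$ \emph{numerically stable of phase $\theta$} if this class is K\"ahler and \eqref{eq:phase} and \eqref{eq:CJY} hold. Fang and Ma \cite[Theorem 1.11]{FM} solved \eqref{eq:dHYM} for such data when $\theta\le\pi/(n-1)$, and asked for the sharp range. Theorem \ref{thm:dHYM} leads to the answer.

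\begin{thm}\label{thm:sharp}
Let $n\ge3$. Put $\theta_3=5\pi/6$, and $\theta_n=\pi/(n-2)$ for $n\ge4$.
\begin{enumerate}
\item If $0<\theta\le\theta_n$, then \eqref{eq:dHYM} is solvable for every numerically stable triple of dimension $n$ and phase $\theta$.
\item If $\theta_n<\theta<\pi$, then it is unsolvable for some such triple.
\end{enumerate}
\end{thm}

The range is in fact governed by $n-a(M)$ rather than by $n$.

\begin{thm}\label{thm:codim}
If $a(M)\ge n-r$ and $(r-1)\theta\le\pi$, then \eqref{eq:dHYM} is solvable for every numerically stable triple $(M,\alpha,\rho)$ of phase $\theta$. In particular, every supercritical phase is allowed when $a(M)\ge n-2$. If $4\le r\le n$ and $\pi/(r-2)<\theta<\pi$, there is a numerically stable triple of phase $\theta$ with $a(M)\ge n-r$ and no solution.
\end{thm}

A few words on the proofs are in order. The induction over subvarieties and the gluing of potentials follow \cite{DP,CT,Chen,Song}. On projective manifolds, the mixed inequalities are obtained in \cite{DP,CLT} by cutting with ample divisors. We observe that a single meromorphic function is enough. It gives a map to $\PP^1$ whose fibre class $H$ is nef with $H^2=0$. All the relevant intersection numbers of $\alpha+sH$ are then affine in $s$, with slopes known by induction. The same map produces a K\"ahler metric when none is given, by the familiar patching of fibrewise K\"ahler forms.

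Our three-dimensional examples live on a blown-up torus, as do those of Zhang \cite{Zhang}. The angle $5\pi/6$ also occurs in convex geometry, as the extremal argument of roots of three-dimensional Steiner polynomials \cite{HHS}. In higher dimensions the examples are of a different kind: the obstruction sits on a proper subvariety.

Two questions are left open. First, the bigness condition in Theorem \ref{thm:NM} is not numerical. For nef classes it would be automatic if the conjecture of Demailly--P\u aun \cite[Conjecture 0.8]{DP} held in algebraic dimension zero, and we do not prove this. Second, for $3\le r<n$ we do not find the exact threshold in Theorem \ref{thm:codim}.

Part 1 proves the criteria. Section \ref{sec:prep} collects preliminaries, Section \ref{sec:kahler} proves Theorems \ref{thm:NM} and \ref{thm:forms}, and Section \ref{sec:ind} proves Theorem \ref{thm:dHYM}. Part 2 treats the range of the phase, with existence in Section \ref{sec:exist} and counterexamples in Section \ref{sec:counter}.

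\part{Numerical Criteria}

\section{Notation and preliminary results}\label{sec:prep}

We use the same letter for a class and a smooth closed representative. All resolutions are obtained by blow-ups with smooth centres. In particular, let $V$ be a compact subvariety of a K\"ahler manifold with K\"ahler form $\gamma$, and let $\mu:Y\to V$ be a resolution. Then $\mu^*\gamma-E$ is a K\"ahler class for some effective $\R$-divisor $E$ on $Y$.

\subsection{Known criteria}

\begin{thm}[{\cite[Theorems 0.1 and 0.5]{DP}}]\label{thm:DP}
Let $Y$ be a connected compact K\"ahler manifold with a K\"ahler class $\gamma$.
\begin{enumerate}
\item The K\"ahler cone is a connected component of the set of classes $\alpha$ with $\int_W\alpha^{\dim W}>0$ for all subvarieties $W\subset Y$. Consequently, $\alpha$ is nef if $\int_W\alpha^k\gamma^{\dim W-k}\ge0$ for all $W$ and $k$.
\item A nef class with positive top self-intersection contains a K\"ahler current.
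\end{enumerate}
\end{thm}

Fix $\theta\in(0,\pi)$. We have $P_0=1$ and
\begin{equation}\label{eq:binom}
P_k(\alpha+\eta,\rho)=\sum_{j=0}^k\binom kjP_j(\alpha,\rho)\,\eta^{k-j}.
\end{equation}
On a K\"ahler manifold $(Y,\rho)$ of dimension $d$, a closed real $(1,1)$-form $\omega$ is a \emph{subsolution} if any $d-1$ of the angles $\vartheta_j=\arccot\lambda_j$ have sum less than $\theta$. In a diagonalizing frame, the coefficient of $P_k(\omega,\rho)$ on the coordinate plane with index set $I$ is a positive multiple of $\sin(\theta-\sum_{j\in I}\vartheta_j)$. Thus $P_k(\omega,\rho)$ is strictly positive for a subsolution and $k<d$.

\begin{thm}\label{thm:known}
Let $(Y,\rho)$ be a connected compact K\"ahler manifold of dimension $d$, let $\alpha$ be a real $(1,1)$-class, and let $\gamma$ be a K\"ahler form.
\begin{enumerate}
\item \textup{(G.~Chen \cite[Proposition 5.2]{Chen}.)} Suppose that for some $\varepsilon>0$,
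\[
\int_WP_p(\alpha+t\gamma,\rho)\ge(d-p)\,\varepsilon\int_W\rho^p
\]
for all $t\ge0$ and all subvarieties $W$ of dimension $p\le d$. Then $\alpha$ contains a subsolution.
\item \textup{(Chu--Lee--Takahashi \cite[Theorem 1.3]{CLT}.)} Suppose that $\int_Y(\alpha+i\rho)^d\in\R_{>0}e^{i\theta}$, and that $\int_WP_p(\alpha+t\gamma,\rho)\ge0$ for all $t\ge0$ and all subvarieties $W$ of dimension $p\le d$, with strict inequality when $p<d$. Then \eqref{eq:dHYM} has a solution on $Y$.
\end{enumerate}
\end{thm}

\subsection{Transcendental subvarieties}

The following facts are classical; compare \cite[\S3]{Ueno}.

\begin{lem}\label{lem:dim}
Let $V\subset M$ be transcendental.
\begin{enumerate}
\item If $B$ is projective, every subvariety of $V\times B$ that maps onto $V$ is a product $V\times W$.
\item $2\le\dim V\le n-a(M)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Embed $B$ in a projective space. For each $k$, the forms of degree $k$ that vanish on the general fibre define a meromorphic map from $V$ to a Grassmannian. This map is constant because $a(V)=0$. So the general fibre does not vary.

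(2) Curves are algebraic, so $\dim V\ge2$. By flattening \cite{Hir}, the algebraic reduction has a model $M\dashrightarrow B$, with $B$ projective, whose graph $I\subset M\times B$ has all fibres over $B$ of dimension $n-a(M)$. Some component of $I\cap(V\times B)$ maps onto $V$. By (1), $V$ lies in one of these fibres.
\end{proof}

\subsection{Gluing}

We say that $\alpha$ is \emph{K\"ahler near} a compact analytic set $A\subset M$ if $\alpha+\ddb u>0$ on a neighbourhood of $A$ for some $u\in C^\infty(M)$. This always holds when $A$ is finite. The next lemma is the standard gluing step of \cite{DP,CT}. We give the proof because $M$ is not assumed to be K\"ahler.

\begin{lem}\label{lem:glue}
Let $\dim A=d$. Suppose that $\alpha$ is big on each $d$-dimensional component of $A$, and K\"ahler near each analytic subset of $A$ of dimension less than $d$. Then $\alpha$ is K\"ahler near $A$.
\end{lem}

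\begin{proof}
On a resolution of each $d$-dimensional component, choose a K\"ahler current with analytic singularities in the pull-back of $\alpha$ \cite{Dem}. Let $Z\subset A$ be the union of the singular locus, the lower dimensional components, and the images of the poles and of the exceptional loci. Then $\dim Z<d$. Add to each potential a small multiple of a quasi-plurisubharmonic function with logarithmic poles along the preimage of $Z$. This gives a smooth function $v$ on the manifold $A\setminus Z$ such that $\alpha+\ddb v>0$ on $A\setminus Z$ and $v\to-\infty$ at $Z$.

Choose $u$ with $\alpha+\ddb u>0$ on a neighbourhood $U$ of $Z$, and choose an open set $U_2$ with $Z\subset U_2\Subset U$. After subtracting a constant from $u$, we have $v>u+1$ on $A\setminus U_2$. Next choose $Z\subset U_0\Subset U_1\Subset U_2$ with $v<u-1$ on $(A\setminus Z)\cap\overline{U_1}$.

Extend $v$ smoothly to $M\setminus Z$. Patch sums of squared moduli of local equations of $A\setminus Z$ by a partition of unity, obtaining a function $\sigma$. For large $C$, the function $\tilde v=v+C\sigma$ satisfies $\alpha+\ddb\tilde v>0$ in all directions of $M$ at the points of $A\setminus U_0$. On a small neighbourhood of $A$, take the regularized maximum of $u$ and $\tilde v$, extended by $u$ over $U_1$ and by $\tilde v$ outside $U_2$. This is a smooth potential of a positive form in $\alpha$. A cut-off extends it to $M$.
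\end{proof}

\section{Constructing K\"ahler metrics}\label{sec:kahler}

In this section $M$ is any connected compact complex manifold. Theorems \ref{thm:NM} and \ref{thm:forms} both follow from the next statement.

\begin{thm}\label{thm:general}
Let the forms $\Lambda^{[k]}$ be closed and positive. Suppose that \eqref{eq:num} holds and that $\alpha$ is big on every transcendental subvariety. Suppose also that $\int_M(1-\Lambda)\wedge\exp\alpha\ge0$, and that in the case of equality $\Lambda^{[k_0]}$ is strictly positive for some $1\le k_0\le n-1$. Then $\alpha$ is K\"ahler.
\end{thm}

\begin{proof}
We show by induction on $d$ that $\alpha$ is K\"ahler near every analytic set of dimension at most $d$. The case $d=0$ is clear. By Lemma \ref{lem:glue}, it is enough to prove that $\alpha$ is big on each subvariety $V$ of dimension $d\ge1$. We may assume that $V$ has a nonconstant meromorphic function. Let $\Gamma\subset M\times\PP^1$ be its graph.

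\emph{Step 1: $\Gamma$ has a K\"ahler neighbourhood.} Each fibre $\Gamma_t\subset M$, $t\in\PP^1$, has dimension less than $d$. So $\alpha$ is K\"ahler near $\Gamma_t$, and the same potential works for all nearby fibres. Hence there are a finite partition of unity $\{\chi_j\}$ on $\PP^1$ and functions $u_j\in C^\infty(M)$ such that $\alpha+\ddb u_j>0$ at the points of $\Gamma_t$ whenever $t\in\operatorname{supp}\chi_j$. On $M\times\PP^1$ consider the closed form
\begin{equation}\label{eq:patch}
\alpha+\ddb\Big(\sum_j\chi_j(t)u_j(x)\Big)+s\,\omega_{FS}.
\end{equation}
At $(x,t)\in\Gamma$ its restriction to $T_xM$ is $\sum_j\chi_j(t)(\alpha+\ddb u_j)>0$. By compactness, \eqref{eq:patch} is positive near $\Gamma$ for large $s$.

A resolution $Y$ of $\Gamma$ is therefore a compact K\"ahler manifold. It comes with a modification $\mu:Y\to V$ and a surjection onto $\PP^1$, whose fibre class we call $H$. We omit $\mu^*$ from the notation. By \eqref{eq:patch}, $\alpha+sH$ is nef on $Y$ for large $s$.

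\emph{Step 2: $\alpha$ is nef on $Y$.} Let $s_0$ be the least $s\ge0$ for which $\alpha+sH$ is nef, and put $\alpha_0=\alpha+s_0H$. The image of a general fibre is a nonzero effective cycle $D$ of dimension $d-1$ in $M$. Since $\Lambda$ is positive, $\alpha_0$ is nef and $H^2=0$, we have
\begin{equation}\label{eq:vol}
\int_Y\frac{\alpha_0^d}{d!}\ \ge\ \int_Y(1-\Lambda)\wedge\exp\alpha_0
=\int_V(1-\Lambda)\wedge\exp\alpha+s_0\int_D(1-\Lambda)\wedge\exp\alpha .
\end{equation}

Suppose that $s_0>0$. Then the right side is positive. Let $\gamma$ be a K\"ahler class on $Y$ with $\gamma-\alpha_0$ nef. For all $k$ we get $\int_Y\alpha_0^k\gamma^{d-k}\ge\int_Y\alpha_0^d>0$. Hence $\int_Y(\alpha+sH)^k\gamma^{d-k}>0$ for all $k$ and some $s\in(0,s_0)$. If $W\subsetneq Y$ is a subvariety, then $\alpha$ is K\"ahler near $\mu(W)$ by induction, so $\int_W(\alpha+sH)^k\gamma^{\dim W-k}\ge0$. By Theorem \ref{thm:DP}(1), $\alpha+sH$ is nef. This contradicts the choice of $s_0$, so $s_0=0$.

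\emph{Step 3: $\alpha$ is big on $Y$.} By Theorem \ref{thm:DP}(2) we need $\int_Y\alpha^d>0$. This follows from \eqref{eq:vol}, unless $V=M$ and we are in the case of equality. In that case, take a weak limit of $(n-k_0)$-th powers of K\"ahler forms on $Y$ whose classes tend to $\alpha$, and push it forward. We get a closed strongly positive current $S$ on $M$ in the class $\alpha^{n-k_0}$. It is nonzero, because $\int_D\alpha^{n-1}>0$. Therefore
\[
\int_M\frac{\alpha^n}{n!}=\int_M\Lambda\wedge\exp\alpha\ge\frac1{(n-k_0)!}\int_M\Lambda^{[k_0]}\wedge S>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proofs of Theorems \ref{thm:NM} and \ref{thm:forms}]
A K\"ahler class is big and of positive degree on every subvariety. The converse assertion of Theorem \ref{thm:NM} is Theorem \ref{thm:general} with $\Lambda=0$.

In Theorem \ref{thm:forms}, either side of the equivalence implies that $\alpha$ is K\"ahler, by Theorem \ref{thm:general}. For a K\"ahler class, and $\Lambda$ as in the statement, \cite[Theorem 1.10]{FM} says that \eqref{eq:FM} has a K\"ahler solution exactly when \eqref{eq:num} holds.
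\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nef}]
By Lemma \ref{lem:dim}, a transcendental subvariety is a surface. Its resolution carries a closed real $(1,1)$-form of positive square. It therefore has even first Betti number, and is K\"ahler \cite{Buch,Lam}. So $\alpha$ is big on it by Theorem \ref{thm:DP}(2), and Theorem \ref{thm:NM} applies.
\end{proof}

\section{The induction for the dHYM equation}\label{sec:ind}

The coefficients of the dHYM equation have no fixed sign, so \eqref{eq:vol} is not available. We work instead with a positivity notion that is stable under pull-back.

\begin{defn}
Let $\alpha,\rho$ be real $(1,1)$-classes on a compact K\"ahler manifold, with $\rho$ nef, and let $V$ be a subvariety. The pair $(\alpha,\rho)$ is \emph{$\theta$-nef on $V$} if
\[
\int_Zg^*P_k(\alpha,\rho)\,\eta_1\cdots\eta_{p-k}\ge0
\]
for every holomorphic map $g:Z\to V$ from a connected compact K\"ahler manifold, every $0\le k\le p=\dim Z$, and all nef classes $\eta_j$ on $Z$.
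\end{defn}

By \eqref{eq:binom}, adding a nef class to $\alpha$ preserves this property.

\begin{lem}\label{lem:nef}
Let $Y$ be a connected compact K\"ahler manifold of dimension $d$, with $\rho$ nef and $\gamma$ K\"ahler. Suppose that $(\alpha,\rho)$ is $\theta$-nef on every proper subvariety and that $\int_YP_k\gamma^{d-k}\ge0$ for $1\le k\le d$. Then $(\alpha,\rho)$ is $\theta$-nef on $Y$.
\end{lem}

\begin{proof}
Let $W\subset Y$ be a subvariety of dimension $p\ge1$, possibly $Y$. All the numbers $\int_WP_k\gamma^{p-k}$ are nonnegative. By \eqref{eq:binom},
\[
\int_WP_p(\alpha+t\gamma,\rho)\ge t^p\int_W\gamma^p\qquad(t\ge0).
\]
Fixed representatives of $\alpha$ and $\rho$ are bounded with respect to $\gamma$. Hence replacing $\rho$ by $\rho+\delta\gamma$, with $0<\delta\le1$, changes the left side by at most $C\delta(1+t)^{p-1}\int_W\gamma^p$, where $C$ does not depend on $W$. Given $\tau>0$, for all small $\delta$ we thus have
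\[
\int_WP_p(\alpha+t\gamma,\rho+\delta\gamma)\ge\frac{t^p}2\int_W\gamma^p\qquad\text{for all $W$ and all }t\ge\tau .
\]
By Theorem \ref{thm:known}(1), $\alpha+\tau\gamma$ contains a subsolution with respect to a K\"ahler form in $\rho+\delta\gamma$. So $P_k(\alpha+\tau\gamma,\rho+\delta\gamma)$ has a positive representative for $k<d$. It has one for $k=d$ because its integral is positive, and it vanishes for $k>d$. Pull these forms back by $g$ and pair them with the $\eta_j$. Letting $\delta\to0$ and then $\tau\to0$ gives the claim.
\end{proof}

The next proposition takes the place of cutting by ample divisors.

\begin{prop}\label{prop:pencil}
Let $Y,\rho,\gamma$ be as in Lemma \ref{lem:nef}, and let $H$ be the fibre class of a holomorphic surjection $Y\to\PP^1$. Suppose that $(\alpha,\rho)$ is $\theta$-nef on every proper subvariety, that $\int_YP_d\ge0$, and that
\begin{equation}\label{eq:fibre}
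\int_YP_k\,\gamma^{d-1-k}H>0,\qquad 0\le k\le d-1.
\end{equation}
Then $(\alpha,\rho)$ is $\theta$-nef on $Y$.
\end{prop}

\begin{proof}
Since $H^2=0$, for $1\le k\le d$ we have
\[
\ell_k(s):=\int_YP_k(\alpha+sH,\rho)\,\gamma^{d-k}=\ell_k(0)+ks\int_YP_{k-1}\,\gamma^{d-k}H .
\]
These affine functions have positive slope by \eqref{eq:fibre}. Let $s_0$ be the least $s\ge0$ at which all of them are nonnegative. By Lemma \ref{lem:nef}, $(\alpha+s_0H,\rho)$ is $\theta$-nef on $Y$. Choose $C>0$ with $C\gamma-H$ nef. For $k<d$,
\[
C\ell_k(s_0)\ge\int_YP_k(\alpha+s_0H,\rho)\,\gamma^{d-1-k}H=\int_YP_k(\alpha,\rho)\,\gamma^{d-1-k}H>0 .
\]
If $s_0>0$, then also $\ell_d(s_0)>\ell_d(0)\ge0$, and $s_0$ is not minimal. Hence $s_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dHYM}]
A solution $\omega$ is a subsolution, so $P_k(\omega,\rho)$ is strictly positive for $k<n$. This gives \eqref{eq:CJY}, and \eqref{eq:mixed} for every $V$.

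For the converse, we prove the following by induction on $d=\dim V$, for all subvarieties $V\subset M$:
\begin{itemize}
\item[(a)] $(\alpha,\rho)$ is $\theta$-nef on $V$;
\item[(b)] $V$ satisfies \eqref{eq:mixed}.
\end{itemize}
Both are trivial for $d=0$. Let $d\ge1$, and let $\mu:Y\to V$ be a resolution. We omit $\mu^*$, so $\gamma$ is now a nef class on $Y$. A proper subvariety of $Y$ maps to a subvariety of dimension less than $d$. Hence the pair is $\theta$-nef on it. Also $\int_YP_d\ge0$, by \eqref{eq:CJY} if $V\ne M$ and by \eqref{eq:phase} if $V=M$.

For (a), it suffices to prove $\theta$-nefness on $Y$. Indeed, a map $Z\to V$ either lands in a proper subvariety or lifts to $Y$ after blowing up $Z$.

\emph{Case 1: $V$ is transcendental.} Then (b) is a hypothesis. Its strict inequalities persist when $\gamma$ is replaced by a nearby K\"ahler class of $Y$. Lemma \ref{lem:nef} gives (a).

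\emph{Case 2: $a(V)>0$.} Choose $Y$ so that a nonconstant meromorphic function on $V$ becomes a map $Y\to\PP^1$, with fibre class $H$. The image of a general fibre is a nonzero effective cycle $D$ of dimension $d-1$. By (b) in dimension $d-1$ and by \eqref{eq:CJY},
\begin{equation}\label{eq:D}
\int_YP_k\,\gamma^{d-1-k}H=\int_DP_k\,\gamma^{d-1-k}>0,\qquad 0\le k\le d-1.
\end{equation}
So \eqref{eq:fibre} holds for a K\"ahler class near $\gamma$, and Proposition \ref{prop:pencil} gives (a).

For (b), take an effective $\R$-divisor $E$ with $\gamma-E$ K\"ahler, and $C>0$ with $\eta=C(\gamma-E)-H$ nef. Then $C\gamma=H+\eta+CE$. By $\theta$-nefness, $P_k\gamma^{d-1-k}$ pairs nonnegatively with $\eta$ and with $E$. Thus \eqref{eq:D} gives $\int_YP_k\gamma^{d-k}>0$ for $k<d$. This completes the induction.

Now \eqref{eq:binom}, (b), \eqref{eq:CJY} and \eqref{eq:phase} give the hypotheses of Theorem \ref{thm:known}(2) on $M$.
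\end{proof}

\part{The Range of the Phase}

\section{Existence up to the threshold}\label{sec:exist}

Let $(M,\alpha,\rho)$ be numerically stable of phase $\theta$. As in \cite{FM}, we use the K\"ahler classes
\[
\beta=\alpha-\cot\theta\,\rho,\qquad \chi=\rho/\sin\theta,\qquad\text{so that}\quad \alpha+i\rho=\beta+e^{i\theta}\chi .
\]
For a subvariety $V$ of dimension $d$, put
\[
a_j=\int_V\beta^{d-j}\chi^j>0,\qquad s_j=\frac{\sin((j-1)\theta)}{\sin\theta}.
\]
Note that $s_2=1$. Expanding $P_k$ gives
\begin{equation}\label{eq:mk}
m_k:=\int_VP_k\,\beta^{d-k}=a_0-\sum_{j=2}^k\binom kjs_ja_j .
\end{equation}
We apply Theorem \ref{thm:dHYM} with $\gamma=\beta$. So we need $m_k>0$ for $k<d$ on transcendental subvarieties.

\begin{lem}\label{lem:small}
If $d\ge2$ and $(d-1)\theta\le\pi$, then $m_k>0$ for all $k<d$.
\end{lem}

\begin{proof}
Here $s_2,\dots,s_d\ge0$ and $s_2a_2>0$. Hence $m_k>m_d\ge0$.
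\end{proof}

On $M$ itself one can go further, by using the sign in \eqref{eq:phase}.

\begin{lem}\label{lem:top}
If $V=M$, $n\ge3$ and $\theta\le\theta_n$, then $m_k>0$ for all $k<n$.
\end{lem}

\begin{proof}
Since $s_2,\dots,s_{n-1}\ge0$, it is enough to treat $k=n-1$. Suppose that $m_{n-1}\le0$. By \eqref{eq:phase}, we have $m_n=0$ and $\sum_j\binom nje^{ij\theta}a_j=Re^{i\theta}$ with $R>0$. Multiply this identity by $e^{-2i\theta}$ and take imaginary parts:
\begin{equation}\label{eq:R}
R=2\cos\theta\,a_0+na_1-\sum_{j=3}^n\binom njs_{j-1}a_j .
\end{equation}
We will show that $R<0$. By the Khovanskii--Teissier inequalities, the ratios $a_j/a_{j-1}$ are nonincreasing in $j$.

\emph{Case 1: $n\ge4$.} We have $\theta\le\pi/2$ and $(n-1)\theta\le\pi+\theta$, so $s_n\ge-1$. Therefore
\[
0\ge m_{n-1}-m_n=\sum_{j=2}^n\binom{n-1}{j-1}s_ja_j\ge(n-1)a_2-a_n .
\]
It follows that $q=a_3/a_2$ satisfies $q^{n-2}\ge n-1$. In particular $q>1$, $a_0\le a_1$ and $a_3\ge q^2a_1$. By \eqref{eq:R},
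\[
R\le\Big(n+2-\binom n3q^2\Big)a_1<0 .
\]
The last step uses $q^2\ge3$ if $n=4$, and $\binom n3>n+2$ if $n\ge5$.

\emph{Case 2: $n=3$.} Put $c=-\cos\theta\le\sqrt3/2$. Divide all the $a_j$ by $a_3$, and write $x=a_2$. Then $m_3=0$ reads $a_0=3x-2c$, and $m_2=a_0-x$. So $a_0>0$ and $m_2\le0$ give $2c/3<x\le c$. Since $a_1\le x^2$,
\[
R\le-2c(3x-2c)+3x^2-1=3(x-c)^2+c^2-1<\tfrac43c^2-1\le0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of existence in Theorems \ref{thm:sharp} and \ref{thm:codim}]
If $\theta\le\theta_n$, then $(n-2)\theta\le\pi$. Lemma \ref{lem:small} covers all proper transcendental subvarieties, and Lemma \ref{lem:top} covers $M$. If $a(M)\ge n-r$ and $(r-1)\theta\le\pi$, then every transcendental subvariety has dimension at most $r$ by Lemma \ref{lem:dim}, so Lemma \ref{lem:small} covers it. In both cases Theorem \ref{thm:dHYM} gives a solution.
\end{proof}

\section{Counterexamples beyond the threshold}\label{sec:counter}

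By the first paragraph of the proof of Theorem \ref{thm:dHYM}, the failure of \eqref{eq:mixed} on any subvariety rules out a solution. Our examples are built from the following tori.

\begin{lem}\label{lem:torus}
For each $d\ge2$ there is a $d$-dimensional complex torus $T$ with no proper subvariety of positive dimension, carrying a line bundle $L$ whose Hermitian form has signature $(d-1,1)$.
\end{lem}

\begin{proof}
Let $Q$ be the standard symplectic form on $\mathbb Z^{2d}$. Consider the complex structures $J\in\mathrm{Sp}(2d,\R)$ for which the associated Hermitian form has signature $(d-1,1)$. They form one conjugacy class $\mathcal D$. This is a connected real analytic manifold, and it generates $\mathrm{Sp}(2d,\R)$. So no nontrivial proper subspace of $\R^{2d}$, and no alternating form outside $\R Q$, is preserved by all $J\in\mathcal D$. By Baire's theorem, some $J\in\mathcal D$ preserves no such rational subspace or rational form.

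The resulting torus $T$ has no nontrivial proper subtorus and is not projective. The form $Q$ defines $L$. By Ueno's theorem \cite[Theorem 10.9]{Ueno}, a subvariety of a torus with finite stabilizer is of general type. A proper subvariety of $T$ of positive dimension would thus be Moishezon, and it would generate $T$. Then $T$ would be projective, a contradiction.
\end{proof}

\subsection{Dimension three}

Let $5\pi/6<\theta<\pi$, so that $c=-\cos\theta>\sqrt3/2$. Take $T$ as in Lemma \ref{lem:torus} with $d=3$, and a K\"ahler class $\eta$ with $\int_T\eta^3=1$. Let $M$ be the blow-up of $T$ at a point, with exceptional divisor $E$. Every proper subvariety of $M$ of positive dimension lies in $E$. By Theorem \ref{thm:DP}(1), $\eta-\varepsilon E$ is K\"ahler for $0<\varepsilon<1$. Define $\alpha$ and $\rho$ by
\[
\beta=x(\eta-\varepsilon E),\qquad\chi=\eta-\delta E,\qquad x>0,\quad 0<\varepsilon,\delta<1 .
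\]
On $M$ we have $a_j=x^{3-j}(1-\varepsilon^{3-j}\delta^j)$. The equation $m_3=0$ is
\[
x^3(1-\varepsilon^3)-3x(1-\varepsilon\delta^2)+2c(1-\delta^3)=0 .
\]
By the implicit function theorem, it has a solution $x$ that tends to $2c/3$ as $(\varepsilon,\delta)\to(1,0)$. For this $x$, $\int_M(\alpha+i\rho)^3=Re^{i\theta}$ with $R$ real and given by \eqref{eq:R}. In the limit,
\[
R\to\tfrac43c^2-1>0,\qquad \int_EP_2=x^2\varepsilon^2-\delta^2\to\tfrac49c^2>0,\qquad m_2\to-\tfrac23c<0 .
\]
Moreover $P_1=\beta$ is positive on curves. So for $(\varepsilon,\delta)$ near $(1,0)$ the triple is numerically stable of phase $\theta$, and \eqref{eq:mixed} fails on $M$. This proves Theorem \ref{thm:sharp}(2) for $n=3$.

\subsection{Higher dimensions}

Let $4\le r\le n$ and $\pi/(r-2)<\theta<\pi$. Put $d=r-1$ and $m=n-r$. Take $(T,L)$ as in Lemma \ref{lem:torus}, and set
\[
X=\PP(\mathcal O_T\oplus L),\qquad M=X\times\PP^m .
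\]
Then $\dim M=n$ and $a(M)\ge n-r$. Let $h$ be the hyperplane class of $\PP^m$. Let $\xi=c_1(\mathcal O_X(1))$, normalized to restrict to $0$ and to $L$ on the two natural sections $T_0$ and $T_1$.

\emph{Step 1: the subvarieties of $M$.} A divisor of $X$ is given by an element of $\bigoplus_{j=0}^kH^0(T,L^j\otimes N)$, for some $k$ and some line bundle $N$. Since $T$ has no divisor, a nonzero component trivializes $L^j\otimes N$. This can happen for only one $j$. Hence $T_0$ and $T_1$ are the only prime divisors of $X$.

A subvariety $V\subset M$ maps either to a point of $T$ or onto $T$. In the first case it lies in a fibre $\PP^1\times\PP^m$. In the second case, its image in $T\times\PP^m$ is a product $T\times W$ by Lemma \ref{lem:dim}(1). The general fibre of $V\to W$ is then $X$ or a divisor of $X$. So $V$ is $T_0\times W$, $T_1\times W$ or $X\times W$.

\emph{Step 2: the classes.} Identify real $(1,1)$-classes on $T$ with Hermitian matrices. For the natural metric, the curvature of $\mathcal O_X(1)$ is positive on the fibres and equals $sL$ horizontally, with $s$ ranging over $[0,1]$. Thus $A+b(\xi+h)$ is K\"ahler on $M$ if $b>0$, $A>0$ and $A+bL>0$. The push-forward of $\xi^{k+1}$ to $T$ is $L^k$. Hence, also for complex $A$ and $w$,
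\begin{equation}\label{eq:bundle}
\int_X(A+w\xi)^{d+1}=(d+1)\,w\int_0^1\!\!\int_T(A+swL)^d\,ds .
\end{equation}

Since $d\theta>\theta+\pi$, we can choose $\varphi\in(0,\theta)$ with
\[
\theta+\pi<d\varphi<2\pi .
\]
For small $\varepsilon>0$, take linear coordinates in which $L=\diag(1,\dots,1,-\varepsilon)$. In these coordinates put $\eta=\diag(\varepsilon,\dots,\varepsilon,1)$. For $\tau$ near $\tau_0=(\theta-\varphi)/(n-1)$, define real classes $\alpha,\rho$ by
\[
\alpha+i\rho=e^{i\varphi}\eta+e^{i\tau}(\xi+h).
\]
A complex number has the form $b+e^{i\theta}b'$ with $b,b'>0$ exactly when its argument lies in $(0,\theta)$. For small $\varepsilon$, this holds for $e^{i\tau}$ and for the diagonal entries of $e^{i\varphi}\eta$ and of $e^{i\varphi}\eta+e^{i\tau}L$. Hence $\beta$ and $\chi$ are K\"ahler.

\emph{Step 3: numerical stability.} Write $Z_V=\int_V(\alpha+i\rho)^{\dim V}$. Then
\[
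\int_VP_{\dim V}=\frac{|Z_V|\sin(\theta-\arg Z_V)}{\sin\theta}.
\]
Up to positive factors,
\[
Z_{T_1}=(\varepsilon e^{i\varphi}+e^{i\tau})^{d-1}(e^{i\varphi}-\varepsilon e^{i\tau}),\qquad
Z_X=e^{i\tau}\int_0^1(\varepsilon e^{i\varphi}+se^{i\tau})^{d-1}(e^{i\varphi}-s\varepsilon e^{i\tau})\,ds ,
\]
the second by \eqref{eq:bundle}. Let $\dim W=j\le m$. As $\varepsilon\to0$, uniformly in $\tau$,
\[
\arg Z_{T_1\times W}\to\varphi+(d-1+j)\tau,\qquad \arg Z_{X\times W}\to\varphi+(d+j)\tau .
\]
Since $d+m=n-1$, the intermediate value theorem gives $\tau=\tau(\varepsilon)\to\tau_0$ with $\arg Z_M=\theta$. This is \eqref{eq:phase}. For small $\varepsilon$, the proper subvarieties behave as follows.
\begin{itemize}
\item For $T_1\times W$, and for $X\times W$ with $j<m$, the argument lies in $(0,\theta)$.
\item For a subvariety of $\PP^1\times\PP^m$ of dimension $p\ge1$, it is $p\tau\in(0,\theta)$.
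\item For $T_0\times W$, it is $d\varphi+j\tau\in(\theta+\pi,\theta+2\pi)$.
\end{itemize}
In each case $\sin(\theta-\arg Z_V)>0$. So the triple is numerically stable of phase $\theta$.

\emph{Step 4: the obstruction.} On $T_0\times\{\mathrm{pt}\}$ we have
\[
P_k=\frac{\sin(\theta-k\varphi)}{\sin\theta}\,\eta^k .
\]
Let $k$ be the least integer with $k\varphi\ge\theta$. Then $k\varphi<\theta+\pi$, so $k<d$ and $\sin(\theta-k\varphi)\le0$. Thus \eqref{eq:mixed} fails on this torus, and \eqref{eq:dHYM} has no solution.

This completes the proof of Theorem \ref{thm:codim}. The case $r=n$ completes the proof of Theorem \ref{thm:sharp}.\qed

\begin{rem}
We have taken $\theta$ to be the argument of $\int_M(\alpha+i\rho)^n$, as in \cite[Section 12]{FM}. The statement of \cite[Theorem 1.11]{FM} prescribes only $\cot\theta$. With that weaker normalization, the bound $\pi/(n-1)$ cannot be improved. Indeed, let $\theta>\pi/(n-1)$ and $\varphi=(\theta+\pi)/n<\theta$. On an $n$-dimensional torus from Lemma \ref{lem:torus}, take $\alpha+i\rho=e^{i\varphi}\eta$ with $\eta$ K\"ahler. Then $\beta$ is K\"ahler and \eqref{eq:CJY} is vacuous, while Step 4 excludes a supercritical solution.
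\end{rem}

\end{document}
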